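\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conditions}{Conditions $(\ast)$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{defnote}[theorem]{Definition-Notation}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
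\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Kp}{\mathcal K^{+}_\Gamma}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spf}{Spf}

\title{Smoothability of relative stable maps to stacky curves in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a twisted stable map of any genus, to any tame stacky curve, to be smoothable with prescribed tangencies. It holds in characteristic zero and in characteristic larger than the degree, and this bound is sharp. We find the numerical range in which smoothability is automatic, and we describe the irreducible components of the space of maps and the boundary divisors of the smoothable locus.
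\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cX$ be a smooth, proper, connected, tame Deligne--Mumford curve over an algebraically closed field $k$ of characteristic $\ell\geq0$. Write $X$ for its coarse space and $r_x$ for the ramification index of $\cX\to X$ at $x$. Let $\cK_{g,n}(\cX,d)$ be the stack of balanced twisted stable maps $(f\colon\cC\to\cX,p_1,\dots,p_n)$ of genus $g$ whose coarse map $h\colon C\to X$ has degree $d\geq1$; see \cite{AV}.

A \emph{tangency datum} $\Gamma$ assigns to some of the markings a point $x_i\in X$ and an integer $d_i\geq1$. These markings are \emph{constrained}, and the others are \emph{free}. The $x_i$ may be stacky, and the $d_i$ over a given point need not add up to $d$. Let $\cM_\Gamma\subset\cK_{g,n}(\cX,d)$ be the locus where $\cC$ is smooth and $h$ sends each constrained $p_i$ to $x_i$ with ramification index $d_i$. We call a map \emph{smoothable} if it lies in the closure $\Mb_\Gamma$.

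\begin{question}\label{q}
Which twisted stable maps are smoothable, and when is this decided by numerical data?
\end{question}

Suppose that the stabilizer of a smooth point $p$ of a twisted curve has order $a$, and acts on the fiber of a line bundle by the $m$th power of the tangent character, where $0\le m<a$. The \emph{age} of the bundle at $p$ is then $m/a$. We define the \emph{weight} $w_i$ of $p_i$ to be $d_i/r_{x_i}$ if $p_i$ is constrained, and the age of $f^*T_\cX$ at $p_i$ if $p_i$ is free. The following closed conditions hold on $\cM_\Gamma$. They define a closed substack $\Kp\subset\cK_{g,n}(\cX,d)$.

\begin{conditions}
For every constrained marking $p_i$:
\begin{enumerate}
\item $h(p_i)=x_i$, and $w_i$ is congruent modulo $\bZ$ to the age of $f^*T_\cX$ at $p_i$;
\item either $p_i$ lies on a contracted component, or the ramification index of $h$ at $p_i$ is at least $d_i$.
\end{enumerate}
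\end{conditions}

\begin{definition}
A \emph{ghost} of $f$ is a connected component $T$ of the union of the contracted components of $\cC$. Its \emph{attaching points} are the nodes $q$ at which it meets the rest of $\cC$, and $e_q$ is the ramification index of $h$ on the non-contracted branch at $q$. If $h(T)=x$, we put
\[
\delta(T)=\sum_q\frac{e_q}{r_x}-\sum_{p_i\in T}w_i .
\]
We call $f$ \emph{separable} if $h$ is separable on every non-contracted component. This is automatic when $\ell=0$ or $\ell>d$.
\end{definition}

For $g=0$ and $\cX=\bP^1$ with one relative point, Question~\ref{q} was answered by Gathmann \cite{Gat}, following Vakil \cite{Vak}. Ascher and Bejleri \cite{AB} studied it for stacky targets in characteristic $0$, with $g=0$ and with full tangency profiles over points where $r_x=1$. Let $\cK_\Gamma$ be the set of maps whose coarse map satisfies Gathmann's conditions over these points. They proved that $\cK_\Gamma$ is the closure of the locus $\cN_\Gamma$ of maps which have the required tangencies and are smooth near the relative fibers \cite[Theorem~1.5]{AB}. For weighted projective lines they stated the stronger equality $\cK_\Gamma=\Mb_\Gamma$ \cite[Theorem~1.7]{AB}.

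Our first result settles genus $0$ for all targets and all tangency data. It is a special case of Theorem~\ref{thm:numerical}.

\begin{theorem}\label{thm:rational}
Let $f\in\Kp$ be separable, and suppose that its ghosts have arithmetic genus $0$. Then $f$ is smoothable if and only if $\delta(T)\geq0$ for every ghost $T$.
\end{theorem}

In the setting of \cite{AB}, a map in $\cK_\Gamma$ has $\delta=0$ over the relative points. If the free markings have weight $0$, then $\delta>0$ elsewhere. So in that case $\Mb_\Gamma=\overline{\cN}_\Gamma=\cK_\Gamma$ for \emph{every} $\cX$. Free markings of positive weight impose further inequalities, which have to be added to the statement of \cite[Theorem~1.7]{AB}; see Example~\ref{ex:age}.

In higher genus the answer depends on the moduli of the ghosts. To state it we need some notation. At a point $p$ with stabilizer of order $a$, we write $\ord_p$ for the order of vanishing in an \'etale chart divided by $a$. For $w\in\frac1a\bZ$ we write $wp$ for $aw$ times the reduced divisor at $p$.

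\begin{defnote}\label{def:weighted}
Let $G$ be a finite group of order invertible in $k$, and let $V$ be a one-dimensional representation. A \emph{weighted curve} is a twisted stable map $T\to BG$ with a rational number $w_p$ at each marking. We require $w_p$ to be congruent modulo $\bZ$ to the age at $p$ of the line bundle $L$ induced by $V$. Put
\[
N_T=L\Big(-\sum_p w_pp\Big),\qquad \delta(T)=-\sum_pw_p,\qquad \gamma(T)=\text{the arithmetic genus of }T.
\]
A \emph{section of $T$} is an element $\sigma\in H^0(N_T)$. Equivalently, it is an equivariant $V$-valued rational function on the $G$-cover of $T$, regular away from the markings, with $\ord_p\sigma\geq w_p$. It is \emph{constant} on a subcurve if this function is locally constant there. Let $\eps(T)$ be the dimension of the space of constant sections. Thus $\eps(T)=1$ if $L$ is trivial and no weight is positive, and $\eps(T)=0$ otherwise.

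A ghost of $f\in\Kp$ over $x$ is a weighted curve. Here $G$ is the stabilizer of $x$ and $V$ is the tangent line. The marking $p_i$ has weight $w_i$, and an attaching point $q$ is a marking of weight $-e_q/r_x$.
\end{defnote}

\begin{definition}\label{def:resolvable}
Let $\sigma$ be a non-constant section of a weighted curve $T$. A \emph{ghost of $\sigma$} is a connected component $T'$ of the union of the components on which $\sigma$ is constant. It is again a weighted curve. The markings of $T$ keep their weights. An attaching point $q$ of $T'$ gets the weight $-\ord_q(\sigma-\sigma(q))$, computed on the branch outside $T'$.

We call $T$ \emph{resolvable} if it has a non-constant section all of whose ghosts are resolvable.
\end{definition}

This is a definition by induction on the number of components. An irreducible $T$ is resolvable exactly when $h^0(N_T)>\eps(T)$.

\begin{theorem}\label{thm:main}
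Assume that $\ell=0$ or $\ell>d$. For all $\cX$, $g$, $n$ and $\Gamma$, a twisted stable map is smoothable if and only if it satisfies Conditions~$(\ast)$ and all of its ghosts are resolvable.
\end{theorem}

The next result addresses the second half of Question~\ref{q}. It holds in every characteristic and allows wild tangencies.

\begin{theorem}\label{thm:numerical}
Let $f\in\Kp$ be separable.
\begin{enumerate}
\item If the ghosts of $f$ are smooth, then $f$ is smoothable if and only if $h^0(N_T)>\eps(T)$ for every ghost $T$.
\item If $\delta\geq\gamma+\eps$ for every ghost, then $f$ is smoothable. If $\delta<0$ for some ghost, then it is not.
\item If $\delta<\gamma+\eps$ for a ghost $T$, then the condition $h^0(N)>\eps$ has pure codimension $\gamma+\eps-\delta$ among the smooth deformations of $T$. Replacing $T$ by a general deformation gives a map which is not smoothable.
\end{enumerate}
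\end{theorem}

A locus of pure codimension is allowed to be empty. Proposition~\ref{prop:nonempty} determines when the locus in (3) is empty in characteristic $0$.

\begin{remark}
The hypotheses in positive characteristic are needed. For every odd $\ell$, Theorem~\ref{thm:main} fails for a separable map of degree $d=\ell$. In fact there are two separable maps with the same weighted ghost, only one of which is smoothable (Example~\ref{ex:wild}). So no criterion in terms of weighted ghosts holds in all characteristics. For inseparable maps even Theorem~\ref{thm:rational} fails (Example~\ref{ex:insep}).
\end{remark}

Several earlier works concern ghosts of positive genus. For maps to projective space, smoothability is understood in genus one \cite{Vak,Zin} and genus two \cite{BC}. In arbitrary genus, Rezaee and Swaminathan give a sufficient condition \cite{RS1} and a necessary condition \cite{RS2} for smoothability after enlarging the target. Obstructions for orbifold ghosts appear in \cite{HKTY}. Crumplin \cite{Cru} classifies the components of the space of twisted maps to the universal root stack, for large rooting parameter.

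For maps to a curve in characteristic $0$, admissible covers \cite{HM,ACV} describe the smoothable maps indirectly, through covers of auxiliary nodal curves. The closest explicit result is Benirschke's description of the closure of a double ramification locus by rational functions on level graphs \cite{Ben}. For $k=\mathbb C$, trivial $G$ and $\delta=0$, Definition~\ref{def:resolvable} is an inductive counterpart of his conditions, and we do not claim the description of that closure as new. Our proofs are algebraic and do not use it.

We also borrow some techniques. Taking leading terms along a ghost is the method of \cite{RS2}, and rescaling a function on a ghost underlies the model smoothings of \cite{RS1}. The reduction to smooth ghosts follows \cite[Lemma~2.6]{AB}. Our gluing lemma is a form of the locality principle of \cite[Proposition~4.3]{Vak} and \cite[Proposition~4.4]{AB}.

\subsection{Applications to boundary components and elliptic surfaces}

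The same methods describe the components of $\Kp$, which is all of $\cK_{g,n}(\cX,d)$ when every marking is free.

\begin{theorem}\label{thm:components}
Assume that $\ell=0$ or $\ell>d$, and stratify $\Kp$ by the number of nodes.
\begin{enumerate}
\item An irreducible component of a stratum is dense in an irreducible component of $\Kp$ if and only if, for its general member, every node is an attaching point and every ghost has $\delta<\gamma+\eps$.
\item The maps with singular source form a divisor in $\Mb_\Gamma$. The general member of each of its components has either
\begin{enumerate}[label={\rm(\alph*)}]
\item one node and no ghost, or
\item one ghost, which is smooth with $\delta\leq\gamma+\eps$, and no nodes except its attaching points.
\end{enumerate}
Conversely, the smoothable maps of type {\rm(a)} have pure codimension one in $\Mb_\Gamma$, and so do those of type {\rm(b)} with fixed $\gamma$, $\eps$ and weights.
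\end{enumerate}
\end{theorem}

Twisted stable maps to $\Mb_{1,1}=\cP(4,6)$ describe degenerations of elliptic surfaces with marked fibers, which was the motivation for \cite{AB}. The ghosts are the maximal connected isotrivial parts. A constrained marking over $j=\infty$ asks for a fiber of type $\mathrm I_{d_i}$ or $\mathrm I^*_{d_i}$. Theorem~\ref{thm:main} applies over a base curve of any genus. In genus $0$ the answer can be read from the Kodaira types of the marked fibers.

\begin{corollary}\label{cor:elliptic}
Let $\ell=0$, $g=0$ and $\cX=\Mb_{1,1}$, with all constrained markings over $j=\infty$. A map $f\in\Kp$ is smoothable if and only if each ghost $T$ over $\infty$, $1728$ or $0$ satisfies
\[
\sum_qe_q\ \geq\
\begin{cases}
\sum_{p_i\in T\text{ constrained}}d_i& \text{if } j=\infty,\\
\#\mathrm{III}+\#\mathrm{III}^*&\text{if } j=1728,\\
\#\mathrm{II}+\#\mathrm{IV}^*+2\,\#\mathrm{IV}+2\,\#\mathrm{II}^*&\text{if } j=0,
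\end{cases}
\]
where $\#$ counts the marked fibers of the given type over $T$.
\end{corollary}

\section{Weighted curves and their sections}\label{sec:weighted}

We start with three examples in characteristic $0$, which show why the ages, the bundle $L$ and the induction enter the criterion.

\begin{example}\label{ex:age}
Let $\cX=\cP(1,2)$ and let $E$ be an elliptic curve. The twisted curve $T=[E/\pm1]$ has genus $0$ and four stacky points, and it maps representably to $B\mu_2\subset\cX$. Glue one of these points to the stacky point of a copy of $\cX$, mapped by the identity. Take the other three as free markings. Add one constrained marking with $d_1=1$ at a non-stacky point of the copy of $\cX$.

The resulting map has $d=1$ and lies in the set $\cK_\Gamma$ of \cite{AB}. The coarse map of a smoothing would be an isomorphism sending three distinct points to the stacky point, which is absurd. Here $\delta(T)=\frac12-\frac32=-1$. Thus \cite[Theorems~1.7 and~5.6]{AB} need an extra hypothesis when there are free markings of positive weight.
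\end{example}

\begin{example}
Attach an elliptic curve $E$ to $\bP^1$ by identifying $q\in E$ with $0$. Map $\bP^1$ to $\cX=[\bP^1/\mu_2]$ by the quotient map, and map $E$ to $B\mu_2$ by a $2$-torsion line bundle $L$. Then $N_E=L(q)$ has $h^0=1$. By Theorem~\ref{thm:numerical}, the map is smoothable exactly when $L$ is non-trivial. So the coarse map and the ages do not determine smoothability.
\end{example}

\begin{example}
Let $G$ be trivial. Let $T$ be a projective line with $\gamma\geq2$ elliptic tails and one marking, at $\infty$, of weight $-e<0$. Its sections are the polynomials of degree at most $e$, so $h^0(N_T)>\eps(T)$ always holds. The tails are the ghosts of any non-constant section. A tail is resolvable exactly when it is attached at a critical point of the polynomial. Hence $T$ is resolvable if and only if $e\geq\gamma+1$.
\end{example}

\subsection{Two numerical bounds}
For a weighted curve $T$, let $s(T)$ be the order of $L$ in the Picard group, and put
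\[
D(T)=s(T)\sum_{w_p<0}|w_p| .
\]
If $\sigma$ is a section, we regard $\sigma^{s(T)}$ as a rational function on the coarse curve. It has at most $D(T)$ poles, counted with multiplicity. If $T$ is a ghost of $f$ over $x$, then $s(T)$ divides $r_x$, so
\begin{equation}\label{eq:D}
D(T)\leq\sum_qe_q\leq d .
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $T$ be a weighted curve.
\begin{enumerate}
\item If $T'$ is a ghost of a non-constant section $\sigma$ of $T$, then $D(T')\leq D(T)$.
\item If $T$ is resolvable, then $\delta(T)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=s(T)$. Let $T^+$ be the normalization of the union of the components on which $\sigma$ is non-constant, and let $\phi=\sigma^s|_{T^+}$. For a ghost $T'$, let $b(T')$ be the sum of the $|w_q|$ over its attaching points. Below, $p$ runs over markings of $T$.

If $\sigma|_{T'}=0$, the attaching points of $T'$ are zeros of $\phi$ of total multiplicity $s\,b(T')$. Otherwise $s(T')=1$, and they lie in one fiber of $\phi$ with total multiplicity $b(T')$. Since $s(T')$ divides $s$, in both cases
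\[
s(T')\,b(T')\leq\deg\phi\leq s\sum_{p\in T^+,\ w_p<0}|w_p| .
\]
Adding the contribution of the markings $p\in T'$ gives (1).

For (2), choose $\sigma$ with resolvable ghosts. The divisor of $\phi$ has degree zero, so
\[
0\geq\sum_{p\in T^+}w_p+\sum_{T':\ \sigma|_{T'}=0}b(T').
\]
By induction on the number of components, $b(T')\geq\sum_{p\in T'}w_p$. On a ghost where $\sigma\neq0$, no weight is positive. Therefore $\sum_pw_p\leq0$.
\end{proof}

\subsection{Moduli of sections}
Fix a connected component $\cB$ of the stack of twisted stable maps to $BG$ of genus $\gamma$ with $n_T$ markings, and fix weights. By \cite[Section~3]{ACV}, $\cB$ is a smooth proper Deligne--Mumford stack of dimension $3\gamma-3+n_T$, and the locus $\cB^\circ$ of smooth curves is dense. The numbers $s$ and $\eps$ depend only on the weights and on the action of $G$ on the connected components of the $G$-cover. They are therefore constant on $\cB$, and constant sections extend to every deformation.

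For $T\in\cB^\circ$ the stabilizers act trivially on the fibers of $N_T$. Hence $N_T$ descends to a line bundle of degree $\delta$ on the coarse curve.

Let $\cW$ be the stack of pairs $(T,\sigma)$ with $T\in\cB^\circ$ and $\sigma$ a non-constant section. Its image
\[
\cH=\{T\in\cB^\circ: h^0(N_T)>\eps\}
\]
is closed in $\cB^\circ$. We write $\Hb$ for its closure in $\cB$. For a given weighted curve, $\Hb$ refers to the component containing it. We call $\sigma$ \emph{exact} if $\ord_p\sigma=w_p$ at every marking.

\begin{lemma}\label{lem:W}
In every characteristic, $\cW$ has pure dimension
\[
\dim\cB+\delta+1-\gamma=2\gamma-2+n_T+\delta ,
\]
and the exact sections are dense in $\cW$.
\end{lemma}

\begin{proof}
We may assume that $\cW\neq\emptyset$, so $\delta\geq0$. Locally on $\cB^\circ$, the cohomology of $N$ is computed by a map of vector bundles $E\to F$ with $\rk E-\rk F=\delta+1-\gamma$. Then $\cW$ is open in the locus cut out by $\rk F$ equations in the total space of $E$. This gives the lower bound for every component.

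Suppose that $d\sigma\neq0$. Let $\Theta$ be the sheaf of vector fields on $T$ vanishing at the markings. First-order deformations of $(T,\sigma)$ are classified by $\mathbb H^1$ of the complex
\[
\Theta\longrightarrow N_T,\qquad\theta\longmapsto\theta(\sigma).
\]
On the coarse curve this is an injection between line bundles of degrees $2-2\gamma-n_T$ and $\delta$. So $\mathbb H^1$ has dimension $2\gamma-2+n_T+\delta$, which gives the upper bound at such pairs.

If $d\sigma=0$, then $\ell>0$ and $\sigma=\sigma_1^{\ell^j}$ with $d\sigma_1\neq0$ and $\ell^j\leq D(T)$. The function $\sigma_1$ is equivariant for the unique $\ell^j$th root of the character of $V$. For that character, choose at each $p$ the least permitted weight which is at least $w_p/\ell^j$. Then $\sigma_1$ is a section of the resulting weighted curve, whose invariant $\delta_1$ satisfies $\delta_1\leq\delta/\ell^j\leq\delta$. By the previous paragraph, the pairs $(T,\sigma_1)$ form a family of dimension at most $2\gamma-2+n_T+\delta$. Only finitely many $j$ occur, so the upper bound holds in general.

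Finally, the locus where $\ord_p\sigma>w_p$ is the stack $\cW$ for the weight $w_p+1$. Its dimension is smaller by one.
\end{proof}

\begin{proposition}\label{prop:H}
If $\delta\geq\gamma+\eps$, then $\Hb=\cB$. Otherwise $\cH$ has pure codimension $\gamma+\eps-\delta$ in $\cB^\circ$.
\end{proposition}

\begin{proof}
The first claim is Riemann--Roch. The non-empty fibers of $\cW\to\cB^\circ$ have dimension at least $1+\eps$. So by Lemma~\ref{lem:W} the codimension of $\cH$ is at least $\gamma+\eps-\delta$.

Let $E'$ be the quotient of $E$ by the subbundle of constant sections. Then $\cH$ is the locus where $E'\to F$ is not injective. Each component of this determinantal locus has codimension at most $\rk F-\rk E'+1=\gamma+\eps-\delta$.
\end{proof}

\section{Leading terms of a deformation}\label{sec:necessary}

In this section we show that the ghosts of a smoothable map are resolvable. No assumption on the characteristic or on separability is needed.

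From now on $R=k[[t]]$. A \emph{formal deformation} is a compatible system of deformations over the rings $R/t^j$. A formal deformation of a point of an algebraic stack of finite type comes from an $R$-point. Conversely, a point in the closure of a constructible set has a deformation over $R$ with generic point in that set. Closures commute with extension of the ground field. So, to show that a point lies in a closed set, we may replace it by the geometric generic fiber of a deformation.

Coordinates on stacks are taken in \'etale charts and are eigenvectors for the stabilizer. The formal completion of $\cX$ at $x$ is $[\Spf k[[z]]/G]$, where $z$ is a linear coordinate on the tangent line $V$. A deformation of a node has a chart
\[
R[[u,v]]/(uv-\tau),\qquad\tau\in tR,
\]
and the node is smoothed when $\tau\neq0$. An element of this ring has a unique expression
\begin{equation}\label{eq:node}
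\sum_{j\geq0}\beta_ju^j+\sum_{j>0}\beta'_jv^j,\qquad\beta_j,\beta'_j\in R .
\end{equation}
Substituting $u=\tau/v$ gives its \emph{expansion} on the $v$-branch, which lies in $\varprojlim(R/t^j)((v))$.

Fix a deformation $f_R$ of $f$ in $\Kp$. Let $S$ be a weighted curve obtained from a ghost of $f$ by passing finitely many times to a ghost of a section. Its markings of negative weight are exactly the nodes at which $S$ meets the rest of $\cC$. Call this set $Z$.

For $q\in Z$ with stabilizer of order $a_q$, put $m=-a_qw_q$. Let $v$ be the coordinate on the branch in $S$. For $j>0$, let $\alpha_j\in R$ be the coefficient of $v^{-j}$ in the expansion of $f_R^*z$. We say that $S$ is \emph{controlled} if, at every $q\in Z$,
\begin{equation}\label{eq:control}
\alpha_j\in t\alpha_mR\ \text{ for all }j>m,\qquad\text{and}\qquad\alpha_m\neq0\ \text{ if $q$ is smoothed.}
\end{equation}

\begin{lemma}\label{lem:leading}
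\leavevmode
\begin{enumerate}
\item Every ghost of $f$ is controlled.
\item If $S$ is controlled and some node of $Z$ is smoothed, then $S$ has a non-constant section whose ghosts are controlled.
\end{enumerate}
\end{lemma}

\begin{proof}
At an attaching point of a ghost, write $f_R^*z$ in the form \eqref{eq:node}. The map $f$ has order $m$ on the $u$-branch, so $\beta_m$ is a unit. Since $\alpha_j=\beta_j\tau^j$, this proves (1).

For (2), let $\mathfrak S$ be the open part of the formal deformation of $\cC$ supported on $S\setminus Z$. It maps to $[\Spf k[[z]]/G]$. This map consists of a $G$-torsor, lifting the given one, and a section $\Phi=f_R^*z$ of the associated line bundle $L$. It vanishes to order at least $w_i$ along each marking, by Conditions~$(\ast)$ at constrained markings and by equivariance at free ones. So $\Phi$ is a section of $N=L(-\sum w_ip_i)$ on $\mathfrak S$.

If $\eps(S)=1$, choose an $R$-point of $\mathfrak S$ through a smooth unmarked point $y$. Subtract from $\Phi$ the constant section with the same value at this $R$-point. The result is still a section of $N$, and the coefficients $\alpha_j$ are unchanged.

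Some $\alpha_m$ is non-zero, so $\Phi\neq0$. By flatness, $\Phi=t^\nu\Psi$ for a section $\Psi$ of $N$ whose reduction $\sigma$ modulo $t$ is non-zero. At each $q\in Z$ we have $\alpha_m\in t^\nu R$. Hence $\alpha_j\in t^{\nu+1}R$ for $j>m$, and so $\ord_q\sigma\geq w_q$. Thus $\sigma$ is a non-zero section of $S$.

It is non-constant. Indeed, if $\eps(S)=0$ there is no non-zero constant section, and if $\eps(S)=1$ then $\sigma(y)=0$.

Let $S'$ be a ghost of $\sigma$. At the points of $Z\cap S'$, condition \eqref{eq:control} holds by assumption. At a new attaching point, write $\Psi$ in the form \eqref{eq:node}. There $m$ is the order in $u$ of $\sigma-\sigma(q)$, so $\beta_m$ is a unit. Since $\alpha_j=t^\nu\beta_j\tau^j$, condition \eqref{eq:control} holds there too.
\end{proof}

\begin{proposition}\label{prop:necessary}
The ghosts of a smoothable map are resolvable.
\end{proposition}

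\begin{proof}
Choose $f_R$ with generic fiber in $\cM_\Gamma$. Every node is smoothed, and $Z$ is never empty because $d\geq1$. By Lemma~\ref{lem:leading}(2) and induction on the number of components, every controlled $S$ is resolvable. Now apply Lemma~\ref{lem:leading}(1).
\end{proof}

\section{Constructing smoothings}\label{sec:sufficient}

We first treat maps whose source is already smooth. The scheme structure on $\Kp$ is given by requiring the pullback of the reduced divisor over $x_i$ to contain $w_ip_i$.

\begin{lemma}\label{lem:smooth}
At a separable map $f$ with smooth source, $\Kp$ is smooth of dimension
\[
\deg f^*T_\cX+2g-2+n-\sum_iw_i .
\]
Every such map lies in $\Mb_\Gamma$.
\end{lemma}

\begin{proof}
Deformations of the pointed curve $\cC$ are locally trivial. The local lifts of $f$ which respect Conditions~$(\ast)$ form a torsor under $f^*T_\cX(-\sum w_ip_i)$. So deformations and obstructions lie in $\mathbb H^1$ and $\mathbb H^2$ of
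\[
df\colon\Theta\longrightarrow f^*T_\cX\Big(-\sum w_ip_i\Big),
\]
where $\Theta$ is the sheaf of vector fields vanishing at the markings. Both line bundles descend to $C$, and $df$ is injective. Hence $\mathbb H^2=0$, and $\dim\mathbb H^1$ is the difference of the degrees.

If the ramification index at a constrained $p_i$ exceeds $d_i$, then it is at least $d_i+r_{x_i}$, by the congruence in $(\ast)$. The same formula shows that this happens in codimension one. So $\cM_\Gamma$ is dense near $f$.
\end{proof}

\subsection{Gluing at the nodes}
Let $\cU$ be an open substack of a twisted curve. Let $\varphi\colon\cU\to\cY$ be a morphism to a smooth tame Deligne--Mumford curve, not necessarily proper. Let $\Sigma$ be a set of nodes of $\cU$, and for $q\in\Sigma$ let $z$ be a coordinate at $\varphi(q)$.

\begin{lemma}\label{lem:glue}
Suppose that we are given:
\begin{enumerate}
\item a formal deformation of the normalization of $\cU$ at $\Sigma$, pointed by the preimages of $\Sigma$, with formal coordinates $u$ and $v$ along the two preimages of each node;
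\item an extension $\Phi$ of $\varphi$ to the complement of these preimages;
\item for each $q\in\Sigma$, an element $\tau_q\in tR$ and an equivariant lift $\Phi_q\in R[[u,v]]/(uv-\tau_q)$ of $\varphi^*z$.
\end{enumerate}
Assume that on each branch at each $q\in\Sigma$, either $d\varphi$ is not identically zero, or $\Phi_q$ and $\Phi^*z$ have the same expansion. Then $\Phi$ extends to a formal deformation of $(\cU,\varphi)$ which is given at $q$ by $\tau_q$ and $\Phi_q$.
\end{lemma}

\begin{proof}
Work over $A=R/t^j$. On a branch where $d\varphi\not\equiv0$, the expansions of $\Phi_q$ and $\Phi^*z$ in $A((u))$ have the same reduction, and its derivative is a unit of $k((u))$. By Hensel's lemma, a unique substitution $u\mapsto u+(\text{nilpotent})$ carries one expansion to the other. By uniqueness, it is equivariant and compatible as $j$ varies. Composing with these substitutions, we may assume that the expansions agree on all branches.

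Let $\iota\colon\cU\setminus\Sigma\to\cU$ be the inclusion, and let $\cO^\circ_A$ be the deformed structure sheaf of $\cU\setminus\Sigma$. On the \'etale site of $\cU$, consider the difference of the two expansion maps
\[
\iota_*\cO^\circ_A\oplus\bigoplus_qA[[u,v]]/(uv-\tau_q)\longrightarrow\bigoplus_q\big(A((u))\oplus A((v))\big).
\]
The terms indexed by $q$ are equivariant skyscraper sheaves. For $A=k$ this map is surjective with kernel $\cO_\cU$. All terms are flat over $A$ and commute with reduction modulo powers of $t$. So the map is surjective for every $A$, and its kernel $\cO_A$ is a flat sheaf of $A$-algebras compatible with reduction. It defines a deformation of $\cU$.

The map from the completion of $\cO_A$ at $q$ to $A[[u,v]]/(uv-\tau_q)$ is an isomorphism modulo $t$, hence an isomorphism. Finally, $\Phi$ and the $\Phi_q$ give ring homomorphisms from $\varphi^{-1}\cO_\cY$ to the terms on the left. On the right they agree modulo $t$ and on the \'etale coordinate $z$, so they agree. They therefore define a homomorphism $\varphi^{-1}\cO_\cY\to\cO_A$, which is the required deformation of $\varphi$.
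\end{proof}

In particular, taking $\tau_q=0$ and $\Phi_q=\varphi^*z$ at the attaching points, we can deform a ghost in $\cB$ while keeping the rest of the map fixed.

To smooth the attaching points we need a function on the ghost with prescribed polar parts of infinite order. The next lemma obtains one from the dimension formula for $\cW$. It applies even when the given section is inseparable.

\begin{lemma}\label{lem:key}
Let $T$ be a smooth weighted curve with a non-constant exact section $\sigma$. Let $Q$ be a non-empty set of markings of negative weight. For $q\in Q$ put $m_q=-a_qw_q$, and let $\varphi_q\in u^{m_q}k[[u^{a_q}]]$ have order exactly $m_q$. Then there exist
\begin{enumerate}
\item a formal deformation $\mathfrak T$ of $T$ over $R$, with coordinates $v$ along $Q$,
\item non-zero $\tau_q\in tR$ and equivariant lifts $\Phi_q\in R[[u,v]]/(uv-\tau_q)$ of $\varphi_q(u)$, and
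\item a section $\Phi$ of $N$ on $\mathfrak T\setminus Q$, divisible by $t$,
\end{enumerate}
such that $\Phi$ and $\Phi_q$ have the same expansion on the $v$-branch for each $q\in Q$.
\end{lemma}

\begin{proof}
Rescale the coordinates so that $\varphi_q=u^{m_q}+\cdots$ and $\sigma=v^{-m_q}+\cdots$ at $q$. Let $M$ be a common multiple of the $m_q$, and let $\lambda$ be a variable. Put
\[
\tau_q=\lambda^{M/m_q},\qquad\eta_q=\lambda^{-M}\varphi_q(\tau_q/v)-v^{-m_q}.
\]
Then $(\eta_q)_q=\sum_{j\geq1}\lambda^j\eta^{(j)}$, where each $\eta^{(j)}$ is a collection of Laurent monomials in $v$. Their exponents are congruent to $-m_q$ modulo $a_q$, so they are meromorphic sections of $N$ in a formal neighborhood of $Q$.

Let $\Lambda$ be the universal deformation ring of $T$ in $\cB$, and extend the coordinates $v$ to the universal curve. Work on its coarse space $T_\Lambda$, and choose $K$ with $H^1(T_\Lambda,N(KQ))=0$. Taking polar parts gives a map of free $\Lambda$-modules
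\[
\partial\colon E=H^0(N(KQ))\longrightarrow F=H^0(N(KQ)/N).
\]
Its kernel is $H^0(N)$ after any base change, and $\rk E-\rk F=\delta+1-\gamma$.

By the vanishing of $H^1$, there are $\xi^{(j)}\in H^0(T_\Lambda\setminus Q,N)$ such that $\eta^{(j)}-\xi^{(j)}$ is a section of $N(KQ)$ near $Q$. Let $\rho^{(j)}\in F$ be its polar part. Consider the equation
\begin{equation}\label{eq:ML}
\partial y=\sum_{j\geq1}\lambda^j\rho^{(j)},\qquad y\in E .
\end{equation}
Near $(y,\lambda)=(\sigma,0)$ it imposes $\rk F$ equations on a power series ring over $\Lambda$ in $\rk E+1$ variables. So the quotient ring $B$ satisfies
\[
\dim B\geq\dim\cB+\delta+2-\gamma .
\]
On the other hand, $B/\lambda B$ is the complete local ring of $\cW$ at $(T,\sigma)$. By Lemma~\ref{lem:W}, it has dimension $\dim\cB+\delta+1-\gamma$. Hence $\lambda$ is not nilpotent in $B$, and there is a local homomorphism $B\to R$ under which $\lambda$ has non-zero image.

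Base change along this homomorphism, and put
\[
\Psi=y+\sum_j\lambda^j\xi^{(j)},\qquad\Phi=\lambda^M\Psi .
\]
The sum converges $t$-adically, and $\Psi$ reduces to $\sigma$. By \eqref{eq:ML}, $\Psi-\eta_q$ is a regular section of $N$ at $q$. That is, $\Psi=\eta_q+v^{-m_q}g_q$ with $g_q\in R[[v^{a_q}]]$ and $g_q(0)\equiv1$ modulo $t$. Therefore $\Phi$ is the expansion of
\[
\Phi_q=\varphi_q(u)+u^{m_q}(g_q(v)-1).
\]
This element is equivariant. Modulo $t$ we have $uv=0$, so it reduces to $\varphi_q(u)$.
\end{proof}

\subsection{Smoothing maps and weighted curves}
By a \emph{cluster} of $f$ we mean either a ghost or a node which lies on no ghost. Every node belongs to exactly one cluster.

\begin{proposition}\label{prop:smoothing}
Let $f\in\Kp$ be separable. Choose a set of clusters, and assume that every chosen ghost lies in $\Hb$. Then $f$ is a specialization of a separable map in $\Kp$ in which all nodes of the chosen clusters are smoothed, while the other clusters and their weights are unchanged.

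In particular, if all ghosts of $f$ lie in $\Hb$, then $f$ is smoothable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:W}, the smooth curves with a non-constant exact section form a dense constructible subset of $\Hb$. Deform each chosen ghost into this subset, keep the rest of $f$ fixed, and pass to the geometric generic fiber. We may thus assume that each chosen ghost is smooth and has such a section.

We apply Lemma~\ref{lem:glue} to the set $\Sigma$ of nodes of the chosen clusters, with the following data.

Outside the chosen ghosts, take the constant deformation.

At a chosen node which lies on no ghost, take $\tau_q=t$. There $f^*z=\varphi_1(u)+\varphi_2(v)$, and we define $\Phi_q$ by the same formula.

On a chosen ghost $T$, apply Lemma~\ref{lem:key}, with $Q$ the set of attaching points and $\varphi_q$ the restriction of $f^*z$ to the non-contracted branch. The weights on $T\setminus Q$ are non-negative, so $\Phi$ is a section of $L$ divisible by $t$. It therefore defines a map $\mathfrak T\setminus Q\to[\Spf k[[z]]/G]\to\cX$ deforming $f$.

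On the contracted branches the expansions agree, and on the others $df\not\equiv0$. Hence Lemma~\ref{lem:glue} gives a formal deformation of $f$ smoothing all nodes of $\Sigma$. It lies in $\Kp$: on the chosen ghosts $\Phi$ is a section of $N$, and near the other markings the deformation is constant. Every non-contracted component of the generic fiber specializes to a curve containing a non-contracted component of $f$, so the generic fiber is separable. The last assertion now follows from Lemma~\ref{lem:smooth}.
\end{proof}

\begin{remark}
Let $f$ lie in the set $\cK_\Gamma$ of \cite{AB}. Its ghosts over the relative points have $\delta=\gamma=\eps=0$, so they lie in $\Hb$ by Proposition~\ref{prop:H}. Choosing exactly these clusters recovers the partial smoothing of \cite[Theorem~1.5]{AB}.
\end{remark}

We next run the same construction with a section in place of $f$. This is the step that needs a bound on the characteristic.

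\begin{proposition}\label{prop:resolvable}
Let $T$ be a resolvable weighted curve. If $\ell=0$ or $\ell>D(T)$, then $T\in\Hb$.
\end{proposition}

\begin{proof}
We use induction on the number of components. Let $\sigma$ be a non-constant section with resolvable ghosts. On a component where it is non-constant, $\sigma^{s(T)}$ has degree at most $D(T)$. So $d\sigma\not\equiv0$ there.

By Lemma~\ref{lem:bounds}(1) and induction, every ghost $T'$ of $\sigma$ lies in its own locus $\Hb$. Deform $T'$ to a smooth curve with a non-constant exact section, keeping the rest of $T$ fixed. The constant section $c=\sigma|_{T'}$ extends, and so $\sigma$ extends to this deformation of $T$. Since $\Hb$ is closed, we may pass to the geometric generic fiber. So assume that each $T'$ is smooth and has a non-constant exact section.

Away from the markings of negative weight, $\sigma$ is a morphism to $\cY=[V/G]$. We apply Lemma~\ref{lem:glue} to this morphism at all nodes of $T$, using the coordinate $z-\sigma(q)$ at the image of a node $q$.

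Outside the ghosts, take the constant deformation. At the nodes lying on no ghost, take $\tau_q=t$ as in the previous proof. On a ghost $T'$, apply Lemma~\ref{lem:key} with $Q$ its set of attaching points in $T$, and with $\varphi_q=\sigma-\sigma(q)$ on the outer branch. Deform $\sigma$ on $T'\setminus Q$ to $c+\Phi$. This is a section of $N_T$, because $N_T$ and $N_{T'}$ agree on $T'\setminus Q$.

The gluing takes place only at the nodes, so the markings of negative weight can be put back. We obtain a formal deformation of $T$ in which all nodes are smoothed, with a compatible system of sections of $N$ lifting $\sigma$. The deformation comes from an $R$-point of $\cB$, and the sections algebraize by the theorem on formal functions. On the generic fiber the section is non-constant, since its specialization $\sigma$ is non-constant. Hence the generic fiber lies in $\cH$.
\end{proof}

\section{Proofs of the main theorems}

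\begin{proof}[Proof of Theorem~\ref{thm:main}]
A smoothable map satisfies $(\ast)$, and its ghosts are resolvable by Proposition~\ref{prop:necessary}. Conversely, let $f\in\Kp$ have resolvable ghosts. They lie in $\Hb$ by \eqref{eq:D} and Proposition~\ref{prop:resolvable}. The hypothesis on $\ell$ makes $f$ separable. So $f$ is smoothable by Proposition~\ref{prop:smoothing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
A smooth weighted curve is resolvable if and only if it lies in $\cH$. Thus (1) follows from Propositions~\ref{prop:necessary} and~\ref{prop:smoothing}. The first claim of (2) follows from Propositions~\ref{prop:H} and~\ref{prop:smoothing}. The second follows from Proposition~\ref{prop:necessary} and Lemma~\ref{lem:bounds}(2). Part (3) follows from Propositions~\ref{prop:H} and~\ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
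If a ghost has $\eps=1$, then its weights are non-positive integers and at least one is negative, so $\delta\geq1$. Hence for $\gamma=0$ the conditions $\delta\geq0$ and $\delta\geq\gamma+\eps$ coincide. Now apply Theorem~\ref{thm:numerical}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
(1) Let $f$ be a general point of an irreducible component of $\Kp$. No generization of $f$ has fewer nodes. Since ghosts can be deformed freely in $\cB$, the ghosts of $f$ are smooth. By Proposition~\ref{prop:smoothing}, every node lies on a ghost and no ghost lies in $\Hb$. Proposition~\ref{prop:H} then gives $\delta<\gamma+\eps$.

Conversely, let $Y$ be a component of a stratum whose general member $f$ has the stated properties. Choose $f$ on no other component of the stratum. Deforming the ghosts gives a generization $f'\in Y$ of $f$ whose ghosts have only constant sections, by Proposition~\ref{prop:H}. By Lemma~\ref{lem:leading}, no deformation of $f'$ in $\Kp$ smooths a node. So the generic point of any component of $\Kp$ through $f'$ lies in the same stratum. It specializes to $f$, and hence it lies in $Y$.

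(2) The maps with singular source are locally cut out by the product of the smoothing parameters. This product vanishes identically on no component of $\Mb_\Gamma$, so they form a divisor. The maps of type (a) are open in this divisor.

Let $f$ be a general point of one of its components. The ghosts of $f$ lie in $\Hb$, by Propositions~\ref{prop:necessary} and~\ref{prop:resolvable}. If $f$ had two clusters, we could smooth one of them. If it had a singular ghost, we could deform that ghost into $\cH$. By Proposition~\ref{prop:smoothing}, either operation would give a smoothable generization with singular source and fewer nodes. So $f$ has one cluster, which is a node or a smooth ghost.

Let $Y$ be the locus of smoothable maps whose only cluster is a smooth ghost with given $\gamma$, $\eps$ and weights. It remains to show that $Y$ has pure codimension
\begin{equation}\label{eq:codim}
1+\max(0,\delta-\gamma-\eps).
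\end{equation}
First fix the image $x$ of the ghost. Up to finitely many choices of gluing, a point of $Y$ consists of a point of $\cH$ and of maps from the remaining smooth components. On these, each attaching point is constrained to lie over $x$ with index $e_q$. The two parts deform independently.

By Proposition~\ref{prop:H}, the ghost contributes $3\gamma-3+n_T-\max(0,\gamma+\eps-\delta)$ parameters. The weights on the remaining components add up to $\sum_iw_i+\delta$, and $2g-2+n$ is additive under cutting nodes. So by Lemma~\ref{lem:smooth} these components contribute
\[
\dim\Mb_\Gamma-(2\gamma-2+n_T)-\delta
\]
parameters, where the dimension is taken at the given map.

If $\eps=0$, then $x$ is one of the $x_i$ or has $r_x>1$, so there are finitely many possibilities for $x$. If $\eps=1$, let $c$ be a non-zero constant section. Lemma~\ref{lem:glue}, with $\tau_q=0$, $\Phi=tc$ on the ghost and $\Phi_q=f^*z+tc$, moves $x$ while staying in $Y$. Thus $x$ contributes $\eps$ parameters on every component of $Y$. Adding the three contributions gives \eqref{eq:codim}.
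\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
We have $r_0=3$, $r_{1728}=2$, and $r_x=1$ otherwise. The age of a marking depends only on its local monodromy, so it can be computed on a non-isotrivial Weierstrass germ $y^2=x^3+Ax+B$ of the same Kodaira type.

Up to constants, $j=A^3/\Delta$ and $j-1728=B^2/\Delta$. So over $0$ and $1728$ the age is the fractional part of $-\ord(\Delta)/r_x$. For the types $\mathrm{II},\mathrm{III},\mathrm{IV},\mathrm I_0^*,\mathrm{IV}^*,\mathrm{III}^*,\mathrm{II}^*$ we have $\ord\Delta=2,3,4,6,8,9,10$. The ages are therefore $\frac13,\frac12,\frac23,0,\frac13,\frac12,\frac23$. The inequalities of Theorem~\ref{thm:rational} become the stated ones, and they hold automatically over all other points.
\end{proof}

\subsection{Sharpness}
Theorem~\ref{thm:numerical}(3) shows that the sufficient condition $\delta\geq\gamma+\eps$ is optimal. In characteristic $0$, the necessary condition $\delta\geq0$ is optimal apart from one exception.

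\begin{proposition}\label{prop:nonempty}
Let $\ell=0$ and $\gamma\geq1$. For any component $\cB$ and any weights, $\cH$ is non-empty if and only if $\delta\geq0$ and $D\geq2$.
\end{proposition}

\begin{proof}
A non-constant section forces $\delta\geq0$. It also gives a non-constant function of degree at most $D$ on a curve of positive genus, so $D\geq2$.

For the converse we use a theorem of Nielsen \cite{Nie} (see also \cite{Cat}): the connected $\mu_s$-covers of smooth pointed curves of genus $\gamma$, with fixed local monodromies at the markings and unramified elsewhere, form a connected family. The bundle $L$, of order $s$, defines such a cover, and membership in $\cH$ depends only on this cover. Both this family and $\cB^\circ$ are proper and \'etale over $\cM_{\gamma,n_T}$, so every cover in the family arises from $\cB^\circ$. By Proposition~\ref{prop:resolvable}, it is therefore enough to find one resolvable curve of genus $\gamma$ for $G=\mu_s$, with the given weights and with $L$ of order $s$.

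Choose distinct markings on $\bP^1$ and an effective divisor $A$ of degree $\delta$ disjoint from them. Let $\phi$ be a rational function with divisor $\sum sw_pp+sA$. It has degree $D\geq2$. Extracting an $s$th root $\sigma$ of $\phi$ gives a $\mu_s$-cover with an equivariant function. Let $s'$ be the order of the associated line bundle. Then $\psi=\sigma^{s'}$ is a rational function with $\psi^{s/s'}=\phi$.

Identify $\gamma$ general pairs of distinct points $y,y'$ with $\phi(y)=\phi(y')$. Choose the first pair so that $\psi(y')/\psi(y)$ is a primitive $(s/s')$th root of unity. The function $\phi$, the cover and $\sigma$ descend to the resulting irreducible nodal curve. By the choice of the first pair, $L$ now has order $s$. The section $\sigma$ is non-constant, so the curve is resolvable.
\end{proof}

We end with the two examples in positive characteristic. In both, $\cX=\bP^1$.

\begin{example}\label{ex:wild}
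Let $\ell$ be an odd prime and put $b=2\ell-1$. Choose distinct $y_1,\dots,y_b\in k$. Form $T$ from a projective line by attaching at each $y_i$ a hyperelliptic curve $Y_i$ of genus $\ell$, along a Weierstrass point. Attach the point $\infty\in T$ to the point $u=0$ of another projective line. Let $f_1$ and $f_2$ contract $T$ and be given on the new line by
\[
u^\ell+u^{2b}\qquad\text{and}\qquad\frac{u^\ell}{1+u},
\]
respectively. There are no markings. Both maps are separable, and both have the single ghost $T$, with weight $-\ell$ at $\infty$.

The map $f_1$ is smoothable. Indeed, consider $u^\ell+\prod_i(u-ty_i)^2$ with the contracted curve $Y_i$ attached at the critical point $u=ty_i$. For $t\neq0$ this map is smoothable by Theorem~\ref{thm:numerical}(1). Its stable limit at $t=0$ is $f_1$. In particular, $T$ is resolvable.

The map $f_2$ has degree $\ell$ and is not smoothable. Suppose that it had a smoothing, and apply Lemma~\ref{lem:leading}. The first section obtained is a non-constant polynomial of degree at most $\ell$ on the line in $T$. Its ghosts are the $Y_i$, with weights at least $-\ell$.

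Apply the construction in that lemma to $Y_i$. It gives a function $t^{-\nu}(z-c)$ whose reduction $\sigma_i$ is non-constant, with a single pole of order at most $\ell$ at the Weierstrass point. So $\sigma_i$ is a polynomial of degree less than $\ell$ in the hyperelliptic coordinate. Hence $d\sigma_i$ is non-zero and vanishes at the other $2\ell+1$ Weierstrass points. By Weierstrass preparation, each of these zeros lifts to a ramification point of the geometric generic fiber. That fiber is a separable cover of degree $\ell$ and genus $b\ell$, so Riemann--Hurwitz gives
\[
b(2\ell+1)\leq2b\ell-2+2\ell .
\]
This contradicts $b=2\ell-1$.
\end{example}

\begin{example}\label{ex:insep}
Let $\ell>0$. Join two projective lines at a point, and map one by Frobenius and the other by the identity. Put $2\ell+1$ markings on the first line, each constrained to its own image with $d_i=2$. This map satisfies $(\ast)$ and has no ghost. A smoothing would have genus $0$ and degree $\ell+1$. It would be separable, with at most $2\ell$ ramification points. So the map is not smoothable.
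\end{example}

\end{document}
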